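\documentclass{iopart}
\usepackage{iopams}
\usepackage{amssymb}

\newcommand{\str}{{\rm str\,}}
\newcommand{\sdet}{{\rm sdet\,}}
\newcommand{\diag}{{\rm diag\,}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\KK}{\mathbb{K}}

\eqnobysec

\begin{document}
\title[Short Derivation of the Chiral Projection Formula]{A Short
Derivation of the Supersymmetric Projection Formula for Chiral Random
Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection formula of Kaymak, Kieburg and Guhr writes averaged ratios
of characteristic polynomials of a chiral random matrix as integrals over
superspace, with a weight that is given directly by the weight in ordinary
space. We derive it from one elementary identity: an integral of a function
of quadratic forms depends on the kernel of these forms only through its
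supertraces. The identity follows from a Gaussian integral and Fourier
inversion. Applied to the rows of the random matrix, it gives the formula
for left invariant weights. Applied to the columns, it gives the formula for
rotation invariant weights. Real, complex and quaternion matrices are
treated together. Wegner's integration theorem, invariance under supergroups
and the Ingham-Siegel integral are not needed. We also specify how the
formula has to be read when the sources lie on both sides of the spectrum.\\

\noindent{\it Random Matrix Theory, Supersymmetry, Chiral Ensembles,
Projection Formula, Ratios of Characteristic Polynomials}
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rectangular random matrices entered statistics with Wishart's work on sample
covariances~\cite{Wishart}. In their chiral form they entered QCD as models
of the Dirac operator~\cite{SV}. In both fields, spectral observables are
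generated by averages of ratios of characteristic polynomials. The
supersymmetry method~\cite{Efetov} turns such an average into an integral
over a supermatrix whose size is set by the number of polynomials rather
than by the size of the random matrix.

Non-Gaussian weights became accessible through the generalized
Hubbard-Stratonovich transformation~\cite{Guhr,KGG} and through
superbosonization~\cite{Sommers,LSZ}. Both start from the Fourier transform
of the weight, which is seldom known. A projection formula instead gives the
weight in superspace as an integral of the original weight. Kieburg found
such a formula for Dyson's ensembles~\cite{Thesis}, and Kaymak, Kieburg and
Guhr found one for the three chiral ensembles~\cite{KKG}. It has since been
applied to matrix products~\cite{Products} and to correlated Jacobi
ensembles~\cite{WWKK}; see Ref.~\cite{Review} for a recent account.

The derivation in Ref.~\cite{KKG} has two stages. The first enlarges the
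random matrix to a supermatrix by Wegner's integration
theorem~\cite{Wegner}, and then deduces a duality from the invariance of an
integral transform under a supergroup. The second, for rotation invariant
weights, introduces four auxiliary matrices and a regulator, and removes
them by Gaussian integrals, a rescaling and an Ingham-Siegel integral.
Refs.~\cite{Products,Review} follow the same route, and we know of no other.

Here we show that both stages are instances of one identity,
Eq.~\eref{exchange}, which exchanges a dyadic matrix $YY^\dagger$ for its
dual $Y^\dagger Y$ inside an integral. The observation behind it is that the
formulas are linear in the weight. It therefore suffices to check them for
correlated Gaussians, where they reduce to the cyclicity of the supertrace.
The Fourier transform of the weight appears in the proof but never has to be
computed.

The ingredients have a history. The equality of the invariants of
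$YY^\dagger$ and $Y^\dagger Y$ underlies Refs.~\cite{Guhr,KGG,KKG}, and
Recher {\it et al}~\cite{Recher} used it for correlated Gaussian Wishart
matrices. Passing from exponentials to general functions is a familiar
device in dimensional reduction~\cite{PS,BIS}, and Alldridge and
Shaikh~\cite{AS} proved the superbosonization formula by comparing Laplace
transforms. Our contribution is the identity~\eref{exchange} and its use for
both stages. The projection formulas themselves are those of
Ref.~\cite{KKG}.

In Sec.~\ref{sec:idea} we fix the conventions and prove the identity. The
projection formulas are derived in Sec.~\ref{sec:chiral} and checked on two
ensembles in Sec.~\ref{sec:examples}. We conclude in Sec.~\ref{sec:summary}.
The final rewriting as a coset integral is given in \ref{app}. As in
Ref.~\cite{KKG}, that step quotes the superbosonization formula, which is
used nowhere else.

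\section{Main idea of the derivation}
\label{sec:idea}

Subsection~\ref{sec:conv} collects the standard facts of
superanalysis~\cite{Berezin,Efetov} that we need.
Subsection~\ref{sec:exchange} contains the identity and its proof.

\subsection{Supermatrices and Gaussian integrals}
\label{sec:conv}

Let $\KK=\mathbb{R},\mathbb{C},\mathbb{H}$ and
$(\gamma,\tg)=(1,2),(1,1),(2,1)$ for the Dyson index $\beta=1,2,4$,
respectively. Supermatrices have entries in $\KK\otimes_{\mathbb{R}}\Lambda$,
where $\Lambda$ is a complex Grassmann algebra. Dimensions are counted over
$\KK$, and fermionic dimensions are multiples of $\tg$. For $\beta=2,4$ let
$J$ be multiplication by an imaginary unit ${\bf i}\in\KK$. For $\beta=1$
let $J$ be a direct sum of $2\times2$ symplectic units. The adjoint is
\begin{equation}
\left[\begin{array}{cc} a & b\\ c & d\end{array}\right]^\dagger
=\left[\begin{array}{cc} a^* & c^*J\\ Jb^* & -Jd^*J\end{array}\right],
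\end{equation}
where $*$ is transposition combined with conjugation in $\KK$. It obeys
$(MM')^\dagger=M'^\dagger M^\dagger$ and $M^{\dagger\dagger}=M$. It does not
act on $\Lambda$, and in particular not on the imaginary unit
$\imath\in\Lambda$. Traces and determinants are taken in the complex
representation (${\bf i}\mapsto\imath$ for $\beta=2$, Pauli matrices for
$\beta=4$), where all dimensions are multiplied by $\gamma$. These are the
real, complex and quaternion supermatrices of Ref.~\cite{KKG}.

An integration variable $\omega$ of size $(a|b)\times c$ has $\beta ac$ real
and $\beta bc$ Grassmann coordinates. Every flat measure is normalized by
\begin{equation}\label{normal}
\int d[\omega]\exp[-\tr\omega^\dagger\omega]=1 .
\end{equation}
A smooth function of even arguments is defined by its finite Taylor
expansion about their numerical parts. A superfunction is called integrable
if each of its Grassmann coefficients is Lebesgue integrable.

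We use the cyclicity of the supertrace, its consequence
$\sdet(1+MM')=\sdet(1+M'M)$, and the Gaussian integral
\begin{equation}\label{gauss}
\fl\int d[\omega]\exp\Big[-\sum_j\tr\omega^\dagger S_j\omega A_j\Big]
=\sdet^{-1/(\gamma\tg)}\Big(\sum_jS_j\otimes A_j^T\Big).
\end{equation}
Here the $S_j$ are self-adjoint supermatrices, the $A_j$ are self-adjoint
$c\times c$ matrices, and the numerical part of the exponent has a negative
definite real part. The integral fixes the branch of the root.

Finally, fix a smooth function $h$ with $h(x)=1$ for $x\leq1$ and $h(x)=0$
for $x\geq2$. For every integrable superfunction $g$,
\begin{equation}\label{cutoff}
\lim_{R\to\infty}\int d[\omega]\,h(\tr\omega^\dagger\omega/R)\,g(\omega)
=\int d[\omega]\,g(\omega).
\end{equation}
Indeed, the nilpotent part of $\tr\omega^\dagger\omega$ does not contain the
real coordinates. The Grassmann coefficients of the cutoff are therefore
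bounded uniformly for $R\geq1$. They converge pointwise to those of the
constant $1$, and dominated convergence applies.

\subsection{An exchange identity}
\label{sec:exchange}

Let $Y$ be a $d\times(p|q)$ supermatrix whose numerical part has entries in
$\KK$, and let $d+q\geq p$. We compare
\begin{equation}\label{Sdef}
S=YY^\dagger\qquad{\rm and}\qquad S'=\diag(0_{d+q-p},\,Y^\dagger Y),
\end{equation}
which are square of sizes $d$ and $(d+q|q)$. Let $\phi_0=1$, and let
$\phi_1,\ldots,\phi_r$ be real rational functions without poles on
$[0,\infty)$. For $w$ of size $d\times c$ and $\omega$ of size
$(d+q|q)\times c$ put
\begin{equation}
X_j=w^\dagger\phi_j(S)\,w,\qquad X_j'=\omega^\dagger\phi_j(S')\,\omega .
\end{equation}
These are $c\times c$ matrices with even entries and Hermitian numerical
parts. The exchange identity is the following statement.

\medskip\noindent{\it Let $f$ be a smooth, possibly $\Lambda$-valued,
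function of $r+1$ Hermitian $c\times c$ matrices over $\KK$. Then
\begin{equation}\label{exchange}
\int d[w]\,f(X_0,\ldots,X_r)=\int d[\omega]\,f(X_0',\ldots,X_r')
\end{equation}
whenever both integrands are integrable.}\medskip

To prove it, we first note that
\begin{equation}\label{iso}
\tr\phi(S)=\str\phi(S')
\end{equation}
for every rational $\phi$ without poles on $[0,\infty)$. For constant $\phi$
this holds because $d=(d+q)-q$. For $\phi(x)=x\psi(x)$ it is cyclicity,
$\tr YY^\dagger\psi(YY^\dagger)=\str Y^\dagger\psi(YY^\dagger)Y
=\str Y^\dagger Y\psi(Y^\dagger Y)$.

Now take Hermitian matrices $A_0,\ldots,A_r$ and the test function
\begin{equation}
f_A(X)=\exp\Big[-\tr X_0-\imath\sum_{j=0}^r\tr A_jX_j\Big].
\end{equation}
Call the two sides of Eq.~\eref{exchange} for this function $I(A)$ and
$I'(A)$. For small $A$, Eq.~\eref{gauss} gives
\begin{equation}
\fl\ln I'(A)=\frac{1}{\gamma\tg}\sum_{k\geq1}\frac{(-\imath)^k}{k}
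\sum_{j_1,\ldots,j_k}\str\big[(\phi_{j_1}\cdots\phi_{j_k})(S')\big]\,
\tr(A_{j_k}\cdots A_{j_1}).
\end{equation}
The series for $\ln I(A)$ is the same with $S$ in place of $S'$, so the two
agree by Eq.~\eref{iso}. Both integrals are real analytic in $A$ everywhere,
since the factor $\exp[-\tr X_0]$ keeps them convergent when $A$ acquires a
small imaginary part. Hence $I(A)=I'(A)$ for all $A$.

If $f$ has compact support, Fourier inversion of $e^{\tr X_0}f$ gives
$f=\int dA\,g(A)f_A$ with a Schwartz function $g$. The Grassmann
coefficients of $f_A(X)$ and $f_A(X')$ are bounded by a polynomial in $A$
and the real coordinates, times a fixed Gaussian in those coordinates. By
Fubini's theorem the two sides of Eq.~\eref{exchange} are $\int dA\,gI$ and
$\int dA\,gI'$, which are equal.

For general $f$, consider $h(\tr X_0/R)f$. On its support the numerical
parts of $w$ and $\omega$, and hence of all $X_j$ and $X_j'$, are bounded.
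It can thus be replaced by a function of compact support without changing
either integrand. Letting $R\to\infty$ with Eq.~\eref{cutoff} completes the
proof.

The zero block in Eq.~\eref{Sdef} entered only through its superdimension.
Any zero block of size $(a|b)$ with $a-b=d+q-p$ works equally well, so the
condition $d+q\geq p$ is only a notational convenience.

\section{Projection formulas for the three chiral ensembles}
\label{sec:chiral}

Let $W$ be an $n\times N$ matrix over $\KK$, with $N=n+\nu$ and weight
$P(W^\dagger W)$. The partition function is
\begin{equation}
\fl Z_\chi(\kappa)=\int d[W]\,P(W^\dagger W)\,
\frac{\prod_{j=1}^{k_2}\det(H_\chi-\kappa_j^{(2)})}
{\prod_{j=1}^{k_1}\det(H_\chi-\kappa_j^{(1)})},\qquad
H_\chi=\left[\begin{array}{cc}0&W\\W^\dagger&0\end{array}\right],
\end{equation}
with non-zero sources and $\im\kappa_j^{(1)}\neq0$. We set
\begin{equation}
p=\tg k_1,\qquad q=\tg k_2,\qquad m=n+q-p,
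\end{equation}
and take $m\geq0$ as in Ref.~\cite{KKG}. Let $\kappa$ be the diagonal
$(p|q)$ supermatrix that lists each source $\tg$ times, and let
$z=-\kappa^2$. A Schur complement gives
\begin{eqnarray}
Z_\chi(\kappa)&=&(-1)^{\gamma N(k_2-k_1)}\,\sdet^{-\nu/\tg}\kappa\;Z(z),
\label{prefactor}\\
Z(z)&=&\int d[W]\,P(W^\dagger W)\,
\frac{\prod_{j=1}^{k_2}\det(z_j^{(2)}+WW^\dagger)}
{\prod_{j=1}^{k_1}\det(z_j^{(1)}+WW^\dagger)},\label{Zdef}
\end{eqnarray}
where $z_j^{(1)}\notin(-\infty,0]$. On the side of superspace the
integration variable is
\begin{equation}
\Omega=\left[\begin{array}{c}W'\\ \Omega'\end{array}\right],
\end{equation}
with $W'$ of size $m\times N$ and $\Omega'$ of size $(p|q)\times N$. We make
the assumptions of Ref.~\cite{KKG}: $P$ is a smooth function of a Hermitian
$N\times N$ matrix, $P(\Omega^\dagger\Omega)$ is integrable, and the
integral~\eref{Zdef} converges absolutely.

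We apply the exchange identity to the rows of $W$ in
subsection~\ref{sec:left} and to the columns of $W'$ in
subsection~\ref{sec:rot}.

\subsection{Left invariant weights}
\label{sec:left}

We work first with $P_R(X)=h(\tr X/R)P(X)$, which confines $W$ and $\Omega$
to compact sets, and write $Z_R$ for the corresponding integral~\eref{Zdef}.
Choose a diagonal matrix of phases $L=\ell^2$, arranged like $\kappa$, whose
bosonic entries satisfy
\begin{equation}\label{phases}
\re L_j\geq0,\qquad\re(L_jz_j^{(1)})>0 .
\end{equation}
One such choice is $L_j=\exp[-\imath\arg(z_j^{(1)})/2]$. By
Eq.~\eref{gauss}, the ratio of determinants is a Gaussian integral over an
$n\times(p|q)$ supermatrix $V$, so that
\begin{equation}\label{step1}
\fl Z_R(z)=\sdet^{n/\tg}L\int d[V]\,e^{-\tr VLzV^\dagger}
\int d[W]\,P_R(W^\dagger W)\,e^{-\tr W^\dagger VLV^\dagger W}.
\end{equation}
We now use Eq.~\eref{exchange} with $Y=V\ell$, $\phi_1(x)=x$ and
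$f=P_R(X_0)e^{-\tr X_1}$. It states that
\begin{equation}\label{step2}
\fl\int d[W]\,P_R(W^\dagger W)\,e^{-\tr W^\dagger V\ell^2V^\dagger W}
=\int d[\Omega]\,P_R(\Omega^\dagger\Omega)\,
e^{-\tr V\ell\,\Omega'\Omega'^\dagger\ell V^\dagger}
\end{equation}
for real $\ell$. Both sides are entire in the entries of $\ell$, so it holds
for our complex $\ell$ as well. It only remains to integrate over $V$.

Suppose that
\begin{equation}\label{hull}
\mbox{the convex hull of }z_1^{(1)},\ldots,z_{k_1}^{(1)}
\mbox{ does not meet }(-\infty,0].
\end{equation}
This is automatic for $k_1\leq1$. It also holds when all
$\im(\kappa_j^{(1)})^2$ have the same sign, and when all $\kappa_j^{(1)}$
are imaginary. A line separating the hull from $(-\infty,0]$ then provides a
single phase $L$, with $\re L>0$, that satisfies Eq.~\eref{phases} for all
$j$. With this scalar $L$ the double integral over $V$ and $\Omega$
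converges absolutely, and Eq.~\eref{gauss} gives
\begin{equation}\label{kernel}
\sdet^{n/\tg}L\int d[V]\,e^{-L\tr V(z+\Omega'\Omega'^\dagger)V^\dagger}
=\sdet^{-n/\tg}(z+\Omega'\Omega'^\dagger).
\end{equation}
The Grassmann coefficients of this kernel are bounded in $\Omega'$. Indeed,
the real coordinates of $\Omega'$ enter the left hand side only through the
numerical part $y$ of $V\Omega'$, in the form of a polynomial in $y$ times
$e^{-L\tr y^\dagger y}$. Thus Eq.~\eref{cutoff} removes the cutoff on both
sides, and we have reached the first result.

\medskip\noindent{\it Under condition~\eref{hull},
\begin{eqnarray}
Z(z)&=&\int d[\Omega']\,\widehat Q(\Omega'^\dagger\Omega')\,
\sdet^{-n/\tg}(\Omega'\Omega'^\dagger-\kappa^2),\label{result1}\\
\widehat Q(\Omega'^\dagger\Omega')&=&\int d[W']\,
P(W'^\dagger W'+\Omega'^\dagger\Omega').\label{Qhat}
\end{eqnarray}}

\noindent These are Eqs.~(3.23) and (3.24) of Ref.~\cite{KKG}. The Gaussian
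denominator appearing there equals one by Eq.~\eref{normal}.

For arbitrary sources, insert Eq.~\eref{step2} into Eq.~\eref{step1} and
include the factor $\exp[-t\tr(VV^\dagger)^2]$ with $t>0$. The quartic decay
allows us to integrate over $V$ first, which replaces the
kernel~\eref{kernel} by
\begin{equation}
\fl K_t(U)=\sdet^{n/\tg}L\int d[V]
\exp\big[-\tr V\ell(z+U)\ell V^\dagger-t\tr(VV^\dagger)^2\big].
\end{equation}
Since $\re L_j\geq0$, the inner integral in Eq.~\eref{step1} grows at most
polynomially in $V$. Dominated convergence therefore removes the factor as
$t\downarrow0$, and also gives $Z_R\to Z$. With $\widehat Q_R$ denoting the
weight~\eref{Qhat} of $P_R$, we obtain the general form of the result.

\medskip\noindent{\it For all sources with $\im\kappa_j^{(1)}\neq0$,
\begin{equation}\label{result1b}
Z(z)=\lim_{R\to\infty}\lim_{t\downarrow0}\int d[\Omega']\,
\widehat Q_R(\Omega'^\dagger\Omega')\,K_t(\Omega'\Omega'^\dagger).
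\end{equation}}

\noindent Our quartic factor is what the auxiliary Gaussian supermatrix of
Ref.~\cite{KKG} produces when it is integrated out. There the limit is
written simply as Eq.~\eref{result1}.

Without condition~\eref{hull}, that notation cannot in general denote an
absolutely convergent integral. Take $\beta=2$, $k_1=2$, $k_2=0$,
$n,N\geq2$, $P>0$ and $z=\diag(-1+\imath,-1-\imath)$. For a Hermitian matrix
$U$,
\begin{equation}
\fl\det(z+U)=(U_{11}-1)(U_{22}-1)+1-|U_{12}|^2+\imath(U_{22}-U_{11}).
\end{equation}
This vanishes on a manifold of codimension two through the positive definite
matrices with $U_{11}=U_{22}=|U_{12}|^2=2$. Hence $|\det(z+U)|^{-n}$ is not
locally integrable. For such sources Eq.~\eref{result1b} is the precise
meaning of the projection formula.

The extensions mentioned in Ref.~\cite{KKG} need no new argument. The term
$\tr VLzV^\dagger$ plays no role in Eq.~\eref{step2}. It may be replaced by
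any quadratic form in $V$ whose numerical part has a positive definite real
part, which covers non-diagonal sources and one-sided correlation matrices.
If $m<0$, the remark closing Sec.~\ref{sec:idea} shows that
Eqs.~\eref{result1} and \eref{result1b} hold with $W'$ a supermatrix of size
$(a|b)\times N$, where $a-b=m$.

\subsection{Rotation invariant weights}
\label{sec:rot}

Now let $P$ be invariant under conjugation with the unitary matrices over
$\KK$. As in Ref.~\cite{KKG}, we extend it to supermatrices by writing it in
terms of matrix invariants,
\begin{equation}\label{extension}
\widetilde P(\Sigma)=F\big(I_1(\Sigma),\ldots,I_u(\Sigma)\big).
\end{equation}
Here $F$ is smooth, each $I_i(\Sigma)$ is a supertrace $\str\Sigma^j$ with
$j\geq1$ or a superdeterminant $\sdet(1+s\Sigma)$ with $s>0$, and
$\widetilde P=P$ on positive semidefinite $N\times N$ matrices. Any such
extension may be used. One always exists, because a smooth symmetric
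function of $N$ real variables is a smooth function of their first $N$ power
sums~\cite{Glaeser}.

Fix $\Omega'$ and put $U=\Omega'\Omega'^\dagger$. This time we choose
$Y=\Omega'^\dagger$, so that
\begin{equation}
S=\Omega'^\dagger\Omega',\qquad S'=\diag(0_{m+\nu},\,U).
\end{equation}
The integration variables are $w=W'^\dagger$ and
$\omega=[\,\widehat W_1\ \ W_1\,]^\dagger$, where $\widehat W_1$ has size
$m\times(m+\nu)$ and $W_1$ has size $m\times(p|q)$. The integrand of
Eq.~\eref{Qhat} is $\widetilde P(S+ww^\dagger)$. For $s\geq0$ we have
\begin{eqnarray}
\fl\det\big(1+s(S+ww^\dagger)\big)
&=&\det(1+sS)\,\det\big(1+s\,w^\dagger(1+sS)^{-1}w\big),\\
\fl\sdet\big(1+s(S'+\omega\omega^\dagger)\big)
&=&\det(1+sS)\,\det\big(1+s\,\omega^\dagger(1+sS')^{-1}\omega\big),
\end{eqnarray}
where we used $\sdet(1+sS')=\det(1+sS)$. The Taylor coefficients at $s=0$ of
the logarithms of these two equations give the supertraces of all powers.
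Consequently each $I_i(S+ww^\dagger)$ is a polynomial in finitely many
$X_j$, with $\phi_j(x)$ a power of $x$ or $(1+sx)^{-1}$, and
$I_i(S'+\omega\omega^\dagger)$ is the same polynomial in the $X_j'$.
Composing these polynomials with $F$ gives a function $f$ for which
Eq.~\eref{exchange} reads
\begin{equation}\label{step3}
\widehat Q(\Omega'^\dagger\Omega')
=\int d[\omega]\,\widetilde P\big(S'+\omega\omega^\dagger\big).
\end{equation}
The right hand side depends on $\Omega'$ only through $U$. To bring it into
the customary form, observe that
\begin{equation}
S'+\omega\omega^\dagger=M^\dagger M\qquad{\rm with}\qquad
M=\left[\begin{array}{cc}\widehat W_1&W_1\\0&\sqrt U\end{array}\right],
\end{equation}
and that $M^\dagger M$ and $MM^\dagger$ have the same invariants. This is
the main result.

\medskip\noindent{\it For a rotation invariant weight,
$\widehat Q(\Omega'^\dagger\Omega')=Q(\Omega'\Omega'^\dagger)$ with
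\begin{equation}\label{result2}
\fl Q(U)=\int d[\widehat W_1]\,d[W_1]\;\widetilde P\left(\left[
\begin{array}{cc}\widehat W_1\widehat W_1^\dagger+W_1W_1^\dagger&W_1\sqrt U\\
\sqrt U\,W_1^\dagger&U\end{array}\right]\right),
\end{equation}
whenever the integrands of Eqs.~\eref{Qhat} and \eref{result2} are
integrable. Thus $Q$ can replace $\widehat Q$ in Eq.~\eref{result1}. For the
weight $P_R$ in Eq.~\eref{result1b}, extended as
$h(\str\Sigma/R)\widetilde P(\Sigma)$, the integrability is
automatic.}\medskip

This is Eq.~(3.31) of Ref.~\cite{KKG}. The constant $C$ of that equation is
a ratio of Gaussian integrals and equals one by Eq.~\eref{normal}. As there,
the root $\sqrt U$ is only notation, since it drops out of every invariant.
The root-free form of the integrand is the one in Eq.~\eref{step3}; for
determinants this rearrangement also occurs in the appendix of
Ref.~\cite{KKG}. We did not use the assumption $\nu\geq0$ made there. If
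$m+\nu<0$, one takes $\widehat W_1$ of size $m\times(a|b)$ with
$a-b=m+\nu$.

Superbosonization turns Eq.~\eref{result1} into
\begin{equation}\label{coset}
Z(z)=\int d\mu(U)\,Q(U)\,\sdet^{-n/\tg}(U-\kappa^2)\,\sdet^{N/\tg}U,
\end{equation}
which together with Eq.~\eref{prefactor} is Eq.~(3.34) of Ref.~\cite{KKG}.
The conditions for this step are spelled out in \ref{app}.

\section{Two examples}
\label{sec:examples}

We check the normalization and the exponents on two ensembles from
Ref.~\cite{KKG}. In both we take $m\geq1$ and $U=\Omega'\Omega'^\dagger$.

\subsection{Norm-dependent ensembles}

Let $P(X)=\rho(\tr X)$ with $\rho$ a Schwartz function. The matrix $W'$ has
$2D=\beta mN$ real coordinates, and polar coordinates in Eq.~\eref{Qhat}
give
\begin{equation}
Q(U)=\frac{1}{\Gamma(D)}\int_0^\infty dx\,x^{D-1}\rho(x+\str U).
\end{equation}
Consider $\beta=2$, $n=N=k_2=1$ and $k_1=0$. Then $D=2$, and
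$\sigma=\str U$ satisfies $\sigma^2=0$ and $\int d[\Omega']\,\sigma=-1$. The
kernel is $z-\sigma$. Equation~\eref{result1} becomes
\begin{equation}
Z(z)=\int_0^\infty dx\,x\,\big[\rho(x)-z\rho'(x)\big]
=\int_0^\infty dx\,(z+x)\rho(x),
\end{equation}
in agreement with the definition~\eref{Zdef}.

\subsection{Lorentz ensembles}

Let $P(X)=\det^{-\mu}(1+sX)$ on the positive semidefinite matrices, with
$s>0$ and $\mu$ sufficiently large. In Eq.~\eref{Qhat} we substitute
$W'\to W'(1+sS)^{1/2}$, first for numerical $S\geq0$ and then by Taylor
expansion for $S=\Omega'^\dagger\Omega'$. The Jacobian is
$\det^{m/\tg}(1+sS)$, and the remaining integral does not depend on $S$.
Hence
\begin{equation}
Q(U)\propto\sdet^{n/\tg+k_2-k_1-\mu}(1+sU),
\end{equation}
which reproduces the shift of the exponent found in Ref.~\cite{KKG}.

\section{Summary and Conclusions}
\label{sec:summary}

We derived the chiral projection formulas for $\beta=1,2,4$ from the
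exchange identity~\eref{exchange}. The choice $Y=V\ell$ gives the weight
$\widehat Q$ and the dual superdeterminant, Eqs.~\eref{result1} and
\eref{Qhat}. The choice $Y=\Omega'^\dagger$ gives the weight $Q$,
Eq.~\eref{result2}. The proof of the identity uses only the Gaussian
integral, the cyclicity of the supertrace and ordinary Fourier inversion.

The sizes of the auxiliary matrices now have a common explanation. Both the
$n+\tg(k_2-k_1)$ rows of $W'$ and the $n+\nu+\tg(k_2-k_1)$ columns of
$\widehat W_1$ are the size of the zero block that makes Eq.~\eref{iso} true
for constant $\phi$. The derivation also separates the sources for which the
projection formula is guaranteed to be an ordinary integral,
Eq.~\eref{hull}, from the general case, where it is the
limit~\eref{result1b}.

\appendix

\section{The derivation of Eq.~\eref{coset}}
\label{app}

Let $N\geq p$. Let $d\mu(U)$ be the invariant Berezin measure on the
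self-adjoint $(p|q)$ supermatrices with positive definite boson-boson block
$U_{\rm BB}$ and unitary fermion-fermion block $U_{\rm FF}$. The
superbosonization formula~\cite{LSZ,Sommers} states that
\begin{equation}\label{sb}
\int d[\Omega']\,G(\Omega'\Omega'^\dagger)
=\int d\mu(U)\,\sdet^{N/\tg}U\;G(U)
\end{equation}
for every entire superfunction $G$ such that $G(\Omega'\Omega'^\dagger)$ is
a Schwartz function. The integral over $U_{\rm BB}$ is taken last, and the
normalization of $d\mu$ is fixed by $G=e^{-\str U}$.

Our integrand is not entire, so we extend Eq.~\eref{sb}. Apply it to
$G=e^{-\tr BU_{\rm BB}}\Pi(U)$, where $B>0$ and $\Pi$ is a monomial in the
entries of the other three blocks. The boson-boson block of
$\Omega'\Omega'^\dagger$ has no nilpotent part. Each side is therefore the
Laplace transform of a complex measure in $U_{\rm BB}$, and for every $\Pi$
the two measures coincide.

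Now let $G$ be continuous for $U_{\rm BB}\geq0$ and holomorphic in
$U_{\rm FF}$ near the closed unit ball, and expand it in the monomials
$\Pi$. On the left only finitely many terms occur, by nilpotency. On the
right the series converges uniformly in the unitary block, and only finitely
many terms survive the integral over its overall phase. Both sides thus
reduce to the same measure in $U_{\rm BB}$, and Eq.~\eref{sb} holds as soon
as $G(\Omega'\Omega'^\dagger)$ is integrable.

Under condition~\eref{hull}, the factor $\sdet^{-n/\tg}(z+U)$ is continuous
for $U_{\rm BB}\geq0$. It is polynomial in $U_{\rm FF}$, because this block
multiplies only Grassmann variables in the integral~\eref{kernel}. To
evaluate $Q$ on the coset, $\widetilde P$ has to be continued in
$U_{\rm FF}$, as is implicit in Ref.~\cite{KKG}. We assume that the
integrand of Eq.~\eref{result2} is holomorphic in $U_{\rm FF}$ near the
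closed unit ball, and that the integral converges absolutely and locally
uniformly there and for $U_{\rm BB}\geq0$. Then
$G(U)=Q(U)\,\sdet^{-n/\tg}(z+U)$ is admissible, and Eq.~\eref{sb} turns
Eq.~\eref{result1} into Eq.~\eref{coset}. The remaining sources are reached
by analytic continuation, since $Z$ is holomorphic for
$z_j^{(1)}\in\mathbb{C}\setminus(-\infty,0]$.

\end{document}
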